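\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\i{\mathrm i}
\def\e{\mathrm e}
\def\d{\mathrm d}
\def\1{\mathbf 1}

\title{Elliptic potentials of a non-self-adjoint Dirac operator\\ at arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
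We consider the focusing Zakharov--Shabat operator with potential $A\dn(x;m)+B\dn(x+K;m)$, where $A$ and $B$ are arbitrary real numbers, and determine exactly which level sets $\Delta=s$ of the Floquet discriminant lie on $\R\cup\i\R$ for every $m\in(0,1)$. They are those with $s$ between $\cos\pi(A+B)$ and $-\cos\pi(A-B)$, unless $AB<0$ and $|A|,|B|>1/2$, in which case only $s=\cos\pi(A+B)$ remains. For $B=0$ and $A\in\N$ this is the confinement theorem of Biondini, Luo, Oregero and Tovbis. We also find the exact asymptotic size of the spines, and we describe the whole spectrum of $A\dn(x;m)$ for non-integer $A$, proving a bifurcation scenario that had been observed numerically. Finally, we prove a sharp confinement theorem for all nonnegative periodic single-lobe potentials.
\end{abstract}

\section{Introduction and main results}

\subsection{Background}

This paper concerns the eigenvalue problem
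\begin{equation}\label{e:L}
L\phi=z\phi,\qquad L=\i\sigma_3(\partial_x-Q),\qquad Q=\begin{pmatrix}0&q\\-q&0\end{pmatrix},
\end{equation}
where $q$ is real and $l$-periodic and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. It is the scattering problem of the focusing nonlinear Schr\"odinger equation. Our main object is the elliptic potential
\begin{equation}\label{e:q}
q(x)=A\dn(x;m)+B\dn(x+K;m),\qquad A,B\in\R,\quad m\in(0,1),
\end{equation}
with $l=2K$. Here $K=K(m)$ and $K'=K(1-m)$ are complete elliptic integrals. The family contains all multiples of $\dn$ and, by Landen's transformation, all multiples of $\cn$ up to scaling ($B=-A$).

Since $L$ is not self-adjoint, a basic question is whether its spectrum lies on the real and imaginary axes. On the line this holds for $A\sech x$, by the explicit solution of Satsuma and Yajima \cite{SY}, and for single-lobe potentials, by a theorem of Klaus and Shaw \cite{KS}. For periodic single-lobe potentials it fails in general. Biondini, Oregero and Tovbis \cite{BOT} proved approximate confinement in the semiclassical limit, and asked whether such potentials can have spines (transversal spectral arcs) on the imaginary axis.

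The work closest to ours is that of Biondini, Luo, Oregero and Tovbis \cite{BLOT} on $q=A\dn(x;m)$, $A>0$. They proved that $q$ is finite-band exactly when $A\in\N$, and that the spectrum then consists of $\R$ and $2A$ imaginary bands. For $A\notin\N$ they proved that there are infinitely many spines and no real periodic or antiperiodic eigenvalues, and they studied the rest of the picture numerically. Their result underlies the breather gas model of \cite{BELOT}.

For integers $A,B$, the Miura transforms $-q^2\pm\i q_x$ of \eqref{e:q} are Darboux--Treibich--Verdier potentials. The reality of the spectrum of those potentials was settled by Chen, Fu and Lin \cite{CFL}, who also recall the known formula for their genus. The integer cases of our results can therefore be approached through \cite{CFL,GW}, although we prove them directly. Our main contribution is to remove integrality, so that there is no longer a spectral curve of finite genus to work with.

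\subsection{Main results}

\begin{definition}
(Floquet and Lax spectra) Let $\Delta(z)$ be half the trace of the monodromy matrix of \eqref{e:L}. For $s\in[-1,1]$ put $\Sigma^s=\{z\in\C:\Delta(z)=s\}$. This is the Floquet spectrum with multiplier $\e^{\i\nu l}$, where $s=\cos\nu l$. The Lax spectrum $\Sigma$ is the union of the sets $\Sigma^s$.
\end{definition}

\begin{theorem}\label{t:main}
Let $q$ be given by \eqref{e:q} with $A,B\in\R$, and let $s\in[-1,1]$. Then
\[
\Sigma^s\subset\R\cup\i\R\quad\text{for every }m\in(0,1)
\]
if and only if $s\in I(A,B)$, where:
\begin{enumerate}
\item $I(A,B)$ is the closed interval with endpoints $\cos\pi(A+B)$ and $-\cos\pi(A-B)$, if $AB\ge0$ or $\min(|A|,|B|)\le\frac12$;
\item $I(A,B)=\{\cos\pi(A+B)\}$ otherwise.
\end{enumerate}
\end{theorem}

\begin{corollary}
For $q=A\dn(x;m)$ with any real $A$, all Floquet eigenvalues with $|\cos\nu l|\le|\cos\pi A|$ are real or purely imaginary. For every other $\nu$ this fails for some $m$.
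\end{corollary}

When $A\in\N$ the corollary covers the entire Lax spectrum, as in \cite{BLOT}. The next theorem makes the finite-band criterion of \cite{BLOT} quantitative.

\begin{theorem}\label{t:finite}
Let $q$ be given by \eqref{e:q} with $A,B\in\R$.
\begin{enumerate}
\item For large $j$, the two solutions of $\Delta=(-1)^j$ near the real critical point $\zeta_j=\pi j/(2K)+O(1/j)$ of $\Delta$ are
\[
\zeta_j\pm\frac{\i}{K}\,\big|\sin\pi A+(-1)^j\sin\pi B\big|\,\e^{-\pi jK'/K}\big(1+O(1/j)\big).
\]
In particular, $q$ is finite-band if and only if $A,B\in\Z$.
\item If $A,B\in\Z$, $AB\ge0$ and $q\not\equiv0$, then $\Sigma$ consists of $\R$ and exactly $2\max(|A|,|B|)$ disjoint segments of $\i\R\setminus\{0\}$. Thus the genus is $2\max(|A|,|B|)-1$.
\end{enumerate}
\end{theorem}

For $B=0$ we can describe the whole spectrum. Write $\Delta(z)=D(z^2)$. We will see that all critical points $c_1<c_2<\cdots$ of $D$ are real and simple. If $|D(c_j)|<1$, a pair of analytic spectral arcs passes through $\pm\sqrt{c_j}$ and meets the axes nowhere else. We call this pair the \emph{spine} $S_j$. Different spines are disjoint.

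\begin{theorem}\label{t:dn}
Let $q=A\dn(x;m)$, and fix $m\in(0,1)$ and $n\in\N$. There are numbers $n-\frac12<\alpha_n<\beta_n<n$ such that, for $n-1<A<n$:
\begin{enumerate}
\item $\Sigma\cap\i\R$ consists of exactly $2n-1$ disjoint segments if $A\le\beta_n$, and of exactly $2n+1$ if $A>\beta_n$.
\item Every spine $S_j$ with $j>n$ is present and crosses the real axis.
\item The spine $S_n$ crosses the real axis if $A<\alpha_n$, passes through $0$ if $A=\alpha_n$, crosses the imaginary axis if $\alpha_n<A<\beta_n$, and is absent if $A\ge\beta_n$.
\item There is no other spectrum outside $\R\cup\i\R$.
\end{enumerate}
The number $\alpha_n$ is the unique root in $(n-1,n)$ of
\begin{equation}\label{e:alpha}
\sum_{k\in\Z}\frac{|\rho_k|^2}{A^2-k^2}=0,\qquad \rho_k=\int_0^{2K}\e^{2\i k\am x}\,\d x .
\end{equation}
\end{theorem}

This proves the scenario observed in \cite[Section 9]{BLOT}, and answers the question from \cite{BOT} affirmatively. Part of the structure survives without any elliptic function. We call a periodic $q$ \emph{single-lobe} if, on some period interval, it is first nondecreasing and then nonincreasing.

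\begin{theorem}\label{t:lobe}
Let $0\le q_-<q_+$, and let $q$ be a periodic single-lobe potential with $q_-\le q\le q_+$. Then the zeros of $D$ are real and simple, and
\[
\Sigma^s\subset\R\cup\i\R\qquad\text{whenever}\quad|s|\le s_*:=\frac{2\sqrt{q_+q_-}}{q_++q_-}.
\]
If $s_*<|s|\le1$, the inclusion fails for some such potential.
\end{theorem}

The proofs are organized as follows.
\begin{itemize}
\item In Section~\ref{s:prelim} we give a continuation principle for real zeros of $D-t$ and deduce the shape of the spectrum from it.
\item In Section~\ref{s:trace} we derive an identity between the monodromies along the real and imaginary periods, which supplies the hypotheses of that principle.
\item In Section~\ref{s:conf} we prove Theorem~\ref{t:main}.
\item In Sections~\ref{s:genus}, \ref{s:dn} and \ref{s:lobe} we prove Theorems~\ref{t:finite}, \ref{t:dn} and \ref{t:lobe}, respectively.
\end{itemize}

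\section{Preliminaries}\label{s:prelim}

In this section $q$ is any real $l$-periodic function of bounded variation over a period.

\subsection{The monodromy matrix}

The matrices $\tau_1=\i\sigma_1$, $\tau_2=\i\sigma_2$, $\tau_3=-\i\sigma_3$ multiply like quaternion units: $\tau_a^2=-\1$ and $\tau_1\tau_2=\tau_3$. A matrix $Y=Y_0+\sum Y_a\tau_a$ has half-trace $Y_0$ and determinant $Y_0^2+\sum Y_a^2$. If $\det Y=1$, then $Y^{-1}=Y_0-\sum Y_a\tau_a$, and $Y\in SU(2)$ exactly when its four coefficients are real. Equation \eqref{e:L} reads
\begin{equation}\label{e:zs}
\phi_x=(z\tau_3+q\tau_2)\phi .
\end{equation}
Let $\Phi(x;z)$ be its fundamental matrix with $\Phi(0;z)=\1$, and write
\[
M=\Phi(l;z)=\Delta+M_1\tau_1+M_2\tau_2+M_3\tau_3,\qquad \Delta^2+M_1^2+M_2^2+M_3^2=1 .
\]
The coefficients are entire in $z$ and real on $\R$. Hence, for real $z$, either $|\Delta|<1$ or $M=\pm\1$.

Since $\Phi(x;-z)=\tau_2\Phi(x;z)\tau_2^{-1}$, the functions $M_1,M_3$ are odd, while
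\[
\Delta(z)=D(\lambda),\qquad M_2(z)=\gamma(\lambda),\qquad\lambda=z^2,
\]
with $D,\gamma$ real entire functions. We have $D(0)=\cos\int_0^lq$ and $\gamma(0)=\sin\int_0^lq$. For $\lambda\le0$ the numbers $M_1,M_3$ are imaginary, so
\begin{equation}\label{e:neg}
\lambda\le0\ \text{ and }\ \gamma(\lambda)=0\quad\Longrightarrow\quad|D(\lambda)|>1\ \text{ or }\ M=\pm\1 .
\end{equation}

We use the standard estimate
\begin{equation}\label{e:asym}
\Phi(x;z)=\e^{zx\tau_3}+O\big(\e^{x|\Im z|}/|z|\big),\qquad0\le x\le l .
\end{equation}
It follows by integrating the first Volterra iterate $\int_0^x\e^{z(x-2y)\tau_3}\tau_2\,q(y)\,\d y$ by parts and applying Gronwall's inequality. It is uniform on sets of $q$ bounded in the BV norm, and holds for complex $q$ in \eqref{e:zs} as well. In particular $D$ has order $\frac12$, and $D\to+\infty$ as $\lambda\to-\infty$. By Hadamard's theorem,
\begin{equation}\label{e:had}
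\frac{D'(\lambda)}{D(\lambda)-t}=\sum_j\frac1{\lambda-\lambda_j},
\end{equation}
where $\lambda_j$ are the zeros of $D-t$.

\subsection{Continuation of real zeros}

Real zeros cannot collide if neighbors carry opposite signs that vary continuously. The next lemma uses this idea, which is in the spirit of Krein signature arguments (cf.\ \cite{BJ}).

\begin{lemma}\label{l:cont}
For $r\in[0,1]$, let $q_r$ be $l$-periodic potentials, continuous in $r$ in the BV norm, with $q_0=0$. Let $t_r\in(-1,1)$ be continuous, with $t_0=0$. Let $G_r(\lambda)$ be real and jointly continuous for $\lambda\ge0$. Assume that:
\begin{enumerate}
\item[(a)] $G_r(\lambda)\ne0$ whenever $\lambda>0$ and $D_r(\lambda)=t_r$;
\item[(b)] $G_r(0)\gamma_r(0)>0$ whenever $D_r(0)=t_r$;
\item[(c)] $G_0(\lambda)$ has the sign of $\sin(l\sqrt\lambda)$ for $\lambda>0$.
\end{enumerate}
Then for each $r$ the zeros of $D_r-t_r$ are real and simple, say $\lambda_1<\lambda_2<\cdots$. They depend continuously on $r$, and
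\begin{equation}\label{e:signs}
(-1)^{j-1}\gamma_r(\lambda_j)>0\ \text{ if }\lambda_j\le0,\qquad(-1)^{j-1}G_r(\lambda_j)>0\ \text{ if }\lambda_j\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
On the closed set $\{(r,\lambda)\in[0,1]\times\R:D_r(\lambda)=t_r\}$, let $\varepsilon$ be the sign of $\gamma_r$ for $\lambda\le0$ and the sign of $G_r$ for $\lambda\ge0$. By \eqref{e:neg}, (a) and (b), $\varepsilon$ is a well-defined continuous function with values $\pm1$.

On large circles $|z|=n\pi/l$ we have $|\cos lz-t_r|\ge c\,\e^{l|\Im z|}$, with $c>0$ independent of $r$ and $n$. Fix a large $n$. By \eqref{e:asym} and Rouch\'e's theorem, each $D_r-t_r$ has exactly $n$ zeros in $|\lambda|<(n\pi/l)^2$ and none on the boundary.

Consider the set of $r$ for which these zeros are real and simple and satisfy $\varepsilon(r,\lambda_j)=(-1)^{j-1}$. It contains $0$ by (c). It is open, because simple real zeros of a real function stay real. At a limit point of the set the zeros are real, $\lambda_1\le\dots\le\lambda_n$, and still satisfy $\varepsilon(r,\lambda_j)=(-1)^{j-1}$. Consecutive zeros are therefore distinct, and the set is closed. So it equals $[0,1]$. Since $n$ is arbitrarily large, the lemma follows.
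\end{proof}

\subsection{Spines}

The following is a version of the classical comb picture for real entire functions with real zeros; see \cite{EY}.

\begin{lemma}\label{l:comb}
Suppose that, for some $t\in(-1,1)$, the zeros $\lambda_1<\lambda_2<\cdots$ of $D-t$ are all real and simple.
\begin{enumerate}
\item $D'$ has one simple zero $c_j$ in each interval $(\lambda_j,\lambda_{j+1})$, and no other zeros in $\C$. The number $d_j=(-1)^jD(c_j)>-1$ is the maximum of $(-1)^jD$ on that interval.
\item The non-real $\lambda$ with $D(\lambda)\in\R$ form disjoint analytic arcs $\Gamma_j,\overline{\Gamma_j}$ that issue orthogonally from $c_j$. Along them $(-1)^jD$ increases strictly from $d_j$ to $+\infty$.
\end{enumerate}
Consequently the spectrum off the axes consists of one spine $S_j$ for each $j$ with $d_j<1$, and
\begin{equation}\label{e:crit}
\Sigma^s\subset\R\cup\i\R\quad\Longleftrightarrow\quad(-1)^js\le d_j\ \text{ for all }j .
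\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{e:had} has negative imaginary part in the upper half-plane. On $\R$ it has negative derivative, and it is negative to the left of $\lambda_1$. This gives part 1.

For $\Im\lambda>0$, a branch of $-\arg(D-t)$ is $h(\lambda)=\sum_k(\pi-\arg(\lambda-\lambda_k))$. On each horizontal line $h$ increases from $0$ to $\infty$ with positive derivative. Thus $\Gamma_j=\{h=j\pi\}$ is an analytic graph over $\Im\lambda\in(0,\infty)$. Since $h=j\pi$ on $(\lambda_j,\lambda_{j+1})$, the arc of $\{\Im D=0\}$ leaving the simple critical point $c_j$ is the beginning of $\Gamma_j$. By the Cauchy--Riemann equations, $|D-t|=(-1)^j(D-t)$ increases with $\Im\lambda$ along $\Gamma_j$. Finally, $h>j\pi$ when $\Re\lambda>\lambda_{2j}$. So $\Re\lambda\le\lambda_{2j}$ on $\Gamma_j$, and $|D|\to\infty$ along $\Gamma_j$ by \eqref{e:asym}.
\end{proof}

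\section{A trace identity}\label{s:trace}

In Sections~\ref{s:trace}--\ref{s:dn}, $q$ is given by \eqref{e:q}. We put
\[
t=-\sin\pi A\sin\pi B,\qquad\delta=\cos\pi A\cos\pi B,
\]
so that $t+\delta=\cos\pi(A+B)=D(0)$ and $t-\delta=-\cos\pi(A-B)$.

\subsection{Monodromy along the imaginary period}

We have $q(-x)=q(x)=q(x+2K)=-q(x+2\i K')$. Modulo $2K$ and $2\i K'$, the only possible poles are $p_1=\i K'$ and $p_2=K+\i K'$. They are simple, with residues $-\i A$ and $-\i B$, and $q$ is odd about each of them.

Let $\Omega$ be the plane cut along the rays $\{nK+\i y:|y|\ge K'\}$, $n\in\Z$, and let $\Pi=\{0<\Re x<K\}$. The domain $\Omega$ is simply connected, so $\Phi$ and $\theta(x)=\int_0^xq$ are holomorphic on it. The symmetries of $q$ give
\begin{equation}\label{e:sym}
\Phi(-x)=\tau_1^{-1}\Phi(x)\tau_1,\qquad\Phi(x+2K)=\Phi(x)M,\qquad\tau_3\Phi(x+2\i K')=\Phi(x)N .
\end{equation}
The last relation holds for $x\in\Pi$ and defines an entire matrix $N(z)$ with $\det N=1$. The first two give $M^{-1}=\tau_1^{-1}M\tau_1$, that is, $M_1=0$. Write
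\[
N=-\i E+N_1\tau_1+N_2\tau_2+N_3\tau_3,\qquad W=N_2M_2+N_3M_3 .
\]
The identity below is a form of Fricke's relation for the four-punctured sphere (see \cite{Goldman}).

\begin{lemma}\label{l:trace}
The functions $E$ and $W$ are odd, and real on $\R$. For all $z$,
\begin{gather}
N_1=-\sin\pi A,\qquad N_3M_2-N_2M_3=\sin\pi B+\Delta\sin\pi A,\label{e:lin}\\
W^2+(\sin\pi B+\Delta\sin\pi A)^2=(1-\Delta^2)(\cos^2\pi A+E^2).\label{e:id1}
\end{gather}
Equivalently to \eqref{e:id1},
\begin{equation}\label{e:id2}
W^2+(\Delta-t)^2=\delta^2+(1-\Delta^2)E^2 .
\end{equation}
\end{lemma}

\begin{proof}
From $N(-z)=-\tau_2N(z)\tau_2^{-1}$ we see that $E,N_2$ are odd and $N_3$ is even, so $W$ is odd. Let $*$ denote complex conjugation of the four coefficients of a matrix. For real $z$ we have $\Phi(\bar x)=\Phi(x)^*$, hence $\tau_3\Phi(x-2\i K')=\Phi(x)N^*$ in $\Pi$. By \eqref{e:sym} also $\Phi(x-2\i K')=\tau_3\Phi(x)N^{-1}$. Thus $N^*=-N^{-1}$, which says that $E$ and all $N_a$ are real.

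For $x\in\Pi$, the relations \eqref{e:sym} combine to give
\begin{equation}\label{e:half}
\Phi(2p_1-x)=\tau_2\Phi(x)N^{-1}\tau_1,\qquad\Phi(2p_2-x)=\tau_2\Phi(x)N^{-1}\tau_1M .
\end{equation}
Take $x=p_1+\epsilon$ in the first formula and $x=p_2-\epsilon$ in the second. Then $\Phi(2p_a-x)\Phi(x)^{-1}$ is the transfer matrix along a semicircle of radius $\epsilon$ below $p_a$. As $\epsilon\to0$ it tends to $\e^{-\pi A\tau_2}$ for $a=1$ and to $\e^{\pi B\tau_2}$ for $a=2$. Multiplying by $\tau_2^{-1}$ and taking traces, we get
\begin{equation}\label{e:tr}
\tfrac12\tr(N^{-1}\tau_1)=-\sin\pi A,\qquad\tfrac12\tr(N^{-1}\tau_1M)=\sin\pi B .
\end{equation}
The left sides are $N_1$ and $N_1\Delta+N_3M_2-N_2M_3$, which proves \eqref{e:lin}. Finally,
\[
W^2+(N_3M_2-N_2M_3)^2=(M_2^2+M_3^2)(N_2^2+N_3^2),
\]
and $\det M=\det N=1$ turns this into \eqref{e:id1}. Expanding gives \eqref{e:id2}.
\end{proof}

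\subsection{Behavior at $z=0$}

\begin{lemma}\label{l:zero}
Let $A\ge0$ and $B>-\frac12$. Then $E'(0)>0$, and there are $J_1,J_2>0$ with
\begin{equation}\label{e:zero}
M_3'(0)=2J_1\sin\pi(A+B)+2J_2\cos\pi B,\qquad W'(0)=E'(0)\sin\pi(A+B)+2J_2\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\e^{2\i\theta}$. It behaves like $(x-p_1)^{2A}$ near $p_1$ and like $(x-p_2)^{2B}$ near $p_2$. Let $J_1,J_2,J_3$ be the (finite) integrals of $|g|$ over the left, top and right sides of the rectangle with vertices $0,K,p_2,p_1$. The form $q\,\d x$ is imaginary along these sides, and $2\Re\theta$ equals $0$, $\pi A$ and $\pi(A+B)$ on them, respectively. By Cauchy's theorem,
\begin{equation}\label{e:cauchy}
\int_0^Kg\,\d x=\i J_1+\e^{\i\pi A}J_2-\i\,\e^{\i\pi(A+B)}J_3 .
\end{equation}
In $\Pi$ the sum $\theta(x)+\theta(x+2\i K')$ is constant, and taking $\Im x=-K'$ shows that it equals $\pi A$. So $\psi=2\theta-\pi A$ changes sign under $x\mapsto x+2\i K'$ in $\Pi$.

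Variation of constants gives
\begin{equation}\label{e:exp}
\Phi(x;z)=\e^{\theta\tau_2}\Big(\1+z\tau_3\int_0^x\e^{2\theta\tau_2}+O(z^2)\Big).
\end{equation}
Hence $M_3'(0)=2\int_0^K\cos(2\theta-\pi(A+B))\,\d x$, and \eqref{e:cauchy} gives the first formula in \eqref{e:zero}. Also $N(0)=\tau_3\e^{\pi A\tau_2}$ and
\begin{equation}\label{e:Nprime}
N'(0)=-\i E'(0)+N_2'(0)\tau_2=\int_0^x\e^{-\psi\tau_2}-\int_0^{x+2\i K'}\e^{\psi\tau_2},\qquad x\in\Pi .
\end{equation}
Replace $\tau_2$ by its eigenvalue $\i$ and use $g(-x)=1/g(x)$. The right side becomes
\[
-\e^{\i\pi A}\int_0^{-x}g-\e^{-\i\pi A}\int_0^{x+2\i K'}g .
\]
Letting $x\to-\i K'$ gives $N_2'(0)=E'(0)-2J_1\cos\pi A$. The second formula in \eqref{e:zero} now follows from $W'(0)=N_2'(0)\sin\pi(A+B)+M_3'(0)\cos\pi A$.

It remains to prove positivity. The scalar part of \eqref{e:Nprime} is
\[
E'(0)=\int_{-K'}^{K'}\cos\psi(x_0+\i y)\,\d y=\frac12\int_0^{4K'}\e^{\i\psi(x_0+\i y)}\,\d y,\qquad0<x_0<K .
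\]
If $|B|<\frac12$, let $x_0\to K$ in the first integral, using dominated convergence. There $\Re\psi=\pi B$, so $\Re\cos\psi\ge\cos\pi B>0$.

If $B\ge0$, we use the classical series $\dn x=\frac\pi{2K'}\sum_{n\in\Z}\sech\frac{\pi(x-2nK)}{2K'}$. Put $\eta=\i\,\e^{\pi x/(2K')}$ and $b=\e^{-\pi K/(2K')}$, and let $\mu_n$ be $A$ for even $n$ and $B$ for odd $n$. Then, in $\Pi$,
\[
\i\psi=4\sum_{n\ge1}\mu_n\artanh(b^n\eta)+4\sum_{n\ge0}\mu_n\artanh(b^n/\eta),
\]
because both sides have derivative $2\i q$ and change sign under $x\mapsto x+2\i K'$. The right side is a Laurent series in $1<|\eta|<1/b$ with nonnegative coefficients. So the constant term of $\e^{\i\psi}$ is at least $1$, and $E'(0)\ge2K'$.
\end{proof}

\subsection{Half-integer amplitudes and Heun's equation}

For $z\ne0$, the substitution $u=\e^{\i\theta}(\phi_1+\i\phi_2)$ maps the solutions of \eqref{e:zs} bijectively onto those of
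\begin{equation}\label{e:scalar}
u''-2\i qu'+\lambda u=0 .
\end{equation}
This equation is invariant under $x\mapsto2p_a-x$. Its Frobenius exponents are $0,2A+1$ at $p_1$ and $0,2B+1$ at $p_2$. The recurrence in the next proof is a Heun recurrence from \cite{BLOT} with an extra diagonal term.

\begin{lemma}\label{l:heun}
Let $A\ge0$, $B>-\frac12$ and $\delta=0$. Then $E(z)\ne0$ for all $z>0$.
\end{lemma}

\begin{proof}
Suppose $E(z)=0$ with $z>0$. Then $M,N\in SU(2)$. Assume first that $A=n-\frac12$ with $n\in\N$. By \eqref{e:tr}, $N^{-1}\tau_1=\pm\1$. Since $\theta(2p_1-x)-\theta(x)$ is constant, \eqref{e:half} shows that all solutions of \eqref{e:scalar} satisfy $u(2p_1-x)=c\,u(x)$ with the same $c$. The solution with exponent $2n$ shows that $c=1$. So no logarithm occurs, and there is a solution that is holomorphic and even at $p_1$, with $u(p_1)\ne0$.

The function $X=-\e^{2\i\am x}$ is even about $p_1$ and has a double zero there, so $u$ is a power series in $X$. Put $k'=\sqrt{1-m}$. We have
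\[
\partial_x=2\i\dn x\;X\partial_X,\qquad4\dn^2x=4-2m-m(X+X^{-1}),\qquad\dn(x+K)=k'/\dn x .
\]
Therefore $H=-\partial_x^2+2\i q\partial_x$ acts by
\[
HX^j=j\Big\{(j-A)\big[4-2m-m(X+X^{-1})\big]-\tfrac m2(X-X^{-1})-4Bk'\Big\}X^j .
\]
The coefficients of $X^{j+1}$ and $X^{j-1}$ are $mj(n-1-j)$ and $mj(n-j)$. Thus $H$ preserves both the polynomials of degree less than $n$ and the series divisible by $X^n$. Truncating $u$, we see that $\lambda=z^2$ is an eigenvalue of $H$ on those polynomials.

Let $X_0=(1+k')/(1-k')$, at which the square bracket vanishes. In the basis $(X/X_0)^j$, $0\le j<n$, the matrix of $H$ has nonnegative off-diagonal entries. Its column sums, found by setting $X=X_0$, are $-2jk'(1+2B)\le0$. Gershgorin's theorem gives $\lambda\le0$, a contradiction.

If instead $B=n-\frac12$, then $N^{-1}\tau_1M=\pm\1$, and the first paragraph applies at $p_2$. Translation by $K$ exchanges $A$ and $B$, and the rest is unchanged.
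\end{proof}

\section{Confinement of the Floquet spectra}\label{s:conf}

We now prove Theorem~\ref{t:main}. Changing the sign of $q$, or translating it by $K$, changes neither $\Delta$ nor $I(A,B)$. So we may assume $A\ge|B|$. Case 1 of the theorem is then $B\ge-\frac12$, where $I(A,B)=\{s:|s-t|\le|\delta|\}$.

\subsection{Sufficiency}

\begin{lemma}\label{l:area}
For all real $A,B$ and $s=\cos\pi(A+B)$, one has $\Sigma^s\subset\R\cup\i\R$.
\end{lemma}

\begin{proof}
By Hurwitz's theorem we may assume $2A,2B\notin\Z$. Let $z\in\Sigma^s$, $z\ne0$. A Floquet solution with multiplier $\e^{-\i\pi(A+B)}$ gives a nonzero $2K$-periodic solution $u$ of \eqref{e:scalar} on $\Omega$. In $\Pi$ consider the solution
\[
w(x)=u(2p_1-x)-u(x)=u(2p_2-x)-u(x).
\]
Near $p_1$, $u$ is the sum of an even holomorphic function and of $(x-p_1)^{2A+1}$ times such a function, and $w$ is a nonzero multiple of the second summand. The same holds at $p_2$, with $B$ in place of $A$.

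If $w\equiv0$, put $v=u$. Otherwise put $v=\e^{-2\i\theta}w'$, which solves \eqref{e:scalar} with $q$ replaced by $-q$. In both cases $v$ is a nonzero solution of
\begin{equation}\label{e:v}
v''\mp2\i qv'+\lambda v=0
\end{equation}
that is holomorphic and even at both $p_1$ and $p_2$. Hence $v$ is $2K$-periodic and holomorphic on $0\le\Im x\le2K'$. It is not constant, since $\lambda\ne0$.

Apply Green's formula to $\bar v\,\d v$ on the rectangle $[0,2K]\times[0,2K']$. The vertical sides cancel. The horizontal sides contribute equally, by the symmetry about the center $p_2$. Thus
\[
\int_0^{2K}\bar vv'\,\d x=\i\iint|v'|^2\ \in\ \i\R\setminus\{0\}.
\]
Now multiply \eqref{e:v} by $\overline{v'}$ and integrate over $[0,2K]$. The first two terms give imaginary numbers, and the third gives $\lambda$ times a nonzero imaginary number. So $\lambda$ is real.
\end{proof}

\begin{lemma}\label{l:interval}
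Let $A\ge0$, $B>-\frac12$ and $|t|<1$. Then the zeros of $D-t$ are real and simple, and \eqref{e:signs} holds with $G(\lambda)=W(z)/z$. Moreover $d_j\ge(-1)^jt+|\delta|$ for all $j$.
\end{lemma}

\begin{proof}
Join $(0,0)$ to $(A,B)$ by a path in $\{A\ge0,\ B>-\frac12\}$ that avoids the discrete set where $|t|=1$. We check the hypotheses of Lemma~\ref{l:cont} along it.

If $z>0$ and $\Delta(z)=t$, then $W^2=\delta^2+(1-t^2)E^2>0$ by \eqref{e:id2} and Lemma~\ref{l:heun}. This is (a). If $D(0)=t$, then $\delta=0$, and Lemma~\ref{l:zero} gives $G(0)\gamma(0)=E'(0)(1-t^2)>0$. This is (b). For $q=0$ one has $W=\cosh(2K'z)\sin(2Kz)$, which is (c).

Next, each interval $[\lambda_j,\lambda_{j+1}]$ contains a point $w_j$ with $|D(w_j)-t|\ge|\delta|$:
\begin{itemize}
\item If $\lambda_j>0$, take a zero of $G$, which exists by \eqref{e:signs}, and use \eqref{e:id2}.
\item If $\lambda_{j+1}<0$, take a zero of $\gamma$. There $|D|\ge1\ge|t|+|\delta|$ by \eqref{e:neg}.
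\item Otherwise take $w_j=0$.
\end{itemize}
Since $(-1)^j(D-t)\ge0$ on the interval, the bound on $d_j$ follows.
\end{proof}

If $I(A,B)$ is a single point, sufficiency in Theorem~\ref{t:main} is Lemma~\ref{l:area}. Otherwise $\delta\ne0$, $B>-\frac12$ and $|t|<1$, and it follows from Lemma~\ref{l:interval} and \eqref{e:crit}.

\subsection{Necessity: the limits $m\to1$ and $m\to0$}

By \cite{SY}, the scattering coefficients of $C\sech x$ are
\[
a_C(z)=\frac{\Gamma(\frac12-\i z)^2}{\Gamma(\frac12-\i z+C)\,\Gamma(\frac12-\i z-C)},\qquad b_C(z)=\frac{\sin\pi C}{\cosh\pi z}.
\]
That is, as $K\to\infty$, its transfer matrix $T$ over $[-K/2,K/2]$ satisfies
\[
T=\begin{pmatrix}a_C\e^{-\i Kz}&b_C\\-b_C&\overline{a_C}\,\e^{\i Kz}\end{pmatrix}+o(1)\quad(z\in\R),\qquad\e^{\i Kz}T\to\diag(a_C,0)\quad(\Im z>0),
\]
locally uniformly. The function $a_C$ has $\lceil|C|-\frac12\rceil$ zeros in $\Im z>0$ and none in $\R\setminus\{0\}$, and $a_C(0)=\cos\pi C$.

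As $m\to1$, the restriction of $\dn$ to $[-K,K]$ tends pointwise to $\sech$. Both have integral $\pi$, so the convergence holds in $L^1$. Thus $q$ is $L^1$-close to $A\sech x$ on $[-K/2,K/2]$, and to $B\sech(x-K)$ on $[K/2,3K/2]$. For $\Im z\ge0$, Gronwall's inequality shows that $\e^{\i Kz}T$ is Lipschitz in the potential on bounded subsets of $L^1$, uniformly in $K$ and $z$. Hence, locally uniformly,
\begin{align}
\Delta&=\Re\big(a_Aa_B\e^{-2\i Kz}\big)-b_Ab_B+o(1),&&z\in\R,\label{e:lim1}\\
2\e^{2\i Kz}\Delta&=a_Aa_B+o(1),&&\Im z>0.\label{e:lim2}
\end{align}

Suppose that $D-s$ has only real zeros for every $m\in(0,1)$. If $|s-t|>|\delta|$, choose a small $z_0>0$ at which $|s+b_Ab_B|>|a_Aa_B|>0$. By \eqref{e:lim1}, for $m$ close to $1$ the function $|\Delta-s|$ has a positive local minimum on $\R$ within $O(1/K)$ of $z_0$. But $\log|D-s|$ is strictly concave between its zeros, by \eqref{e:had}. This contradiction proves necessity in case 1.

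In case 2 we have $A\ge-B>\frac12$. Suppose $s\ne\cos\pi(A+B)$. Then the zeros of $D-s$ never equal $0$, and by \eqref{e:asym} they are bounded below, locally uniformly in $m\in[0,1)$. So the number of negative zeros, with multiplicity, is constant on $[0,1)$. At $m=0$ we have $D=\cos\big(\pi\sqrt{\lambda+(A+B)^2}\big)$, so this number is at most $\lceil A+B\rceil\le\lceil A-\frac12\rceil$. For $m$ close to $1$, \eqref{e:lim2} and Hurwitz's theorem show that it is at least $\lceil A-\frac12\rceil+1$. This contradiction completes the proof of Theorem~\ref{t:main}. \qed

\section{Size of the spines and determination of the genus}\label{s:genus}

\subsection{Proof of part 1 of Theorem~\ref{t:finite}}

Apply \eqref{e:asym} on $[0,K/2]$, and on the vertical segment from $K/2$ to $K/2+2\i K'$, where the spectral parameter becomes $\i z$. For real $z\to+\infty$ this gives
\[
N=-\i\sinh(2K'z)+\tau_3\cosh(2K'z)+O(\e^{2K'z}/z).
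\]
Hence $E=\frac12\e^{2K'z}(1+O(1/z))$ and $W=\frac12\e^{2K'z}(\sin2Kz+O(1/z))$. In particular $W$ has a real zero $\xi_j=\pi j/(2K)+O(1/j)$.

Put $F=1-(-1)^j\Delta$, which is nonnegative on $\R$. By \eqref{e:asym} and Cauchy's estimates, in a fixed small disk about $\pi j/(2K)$ it has a single critical point $\zeta_j=\pi j/(2K)+O(1/j)$. This point is real, and
\begin{equation}\label{e:morse}
F(z)=F(\zeta_j)+2K^2(z-\zeta_j)^2\big(1+O(1/j)+O(|z-\zeta_j|)\big).
\end{equation}
Let $\kappa_j=\sin\pi A+(-1)^j\sin\pi B$. At $\zeta_j$ and at $\xi_j$ we have $F=O(1/j)$, and \eqref{e:id1} becomes
\[
F=2\e^{-2\pi jK'/K}\big[W^2+(\kappa_j-F\sin\pi A)^2\big]\big(1+O(1/j)\big).
\]
We also have $0\le F(\zeta_j)\le F(\xi_j)$. If $\kappa_j=0$, the formula forces $F(\xi_j)=0$, so $F(\zeta_j)=0$. If $\kappa_j\ne0$, it bounds $F(\xi_j)$ from above and $F(\zeta_j)$ from below. In both cases
\[
F(\zeta_j)=2\kappa_j^2\,\e^{-2\pi jK'/K}\big(1+O(1/j)\big).
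\]
Solving $F=0$ in \eqref{e:morse} gives the stated asymptotics.

A potential is finite-band exactly when $|\Delta|=1$ at all but finitely many real critical points \cite[Section 3]{BOT}. Here this means that $\kappa_j=0$ for both parities of $j$, that is, $A,B\in\Z$. \qed

\subsection{Proof of part 2 of Theorem~\ref{t:finite}}

We may assume that $A\ge B\ge0$ are integers and $A\ge1$. Then $t=0$ and $|\delta|=1$, so $\Sigma\subset\R\cup\i\R$. We use a polynomial Lax matrix, as is usual in finite-gap theory \cite{GW}.

\emph{Step 1: construction.} The real zeros of $1-\Delta^2=M_2^2+M_3^2$ have even order. A multiple non-real zero comes from some $c_j<0$ with $d_j=1$, and is double. In that case the point $w_j$ in the proof of Lemma~\ref{l:interval} must equal $c_j$. So $\gamma(c_j)=0$, and $M=\pm\1$ there by \eqref{e:neg}.

Let $R$ be the monic polynomial whose roots are the simple zeros of $1-\Delta^2$. These are imaginary and finite in number, say $2n$. We must show that $n=2A$. Write $1-\Delta^2=Rf^2$ with $f$ entire. By the preceding paragraph, and since $M_2,M_3$ are real on $\R$, $f$ divides $M_2$ and $M_3$. Therefore
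\[
V(x;z)=\Phi\,\frac{M-\Delta}{f}\,\Phi^{-1}=v_1\tau_1+v_2\tau_2+v_3\tau_3
\]
is entire in $z$. It is never the zero matrix, because $\det V=R$ has simple roots.

For real $x$, $\Phi M\Phi^{-1}$ is the monodromy matrix with base point $x$. By \eqref{e:asym}, $V=\pm z^n(\tau_3+O(1/z))$ on the circles $|z|=(j+\frac12)\pi/(2K)$. So $V$ is a polynomial in $z$, with leading term $z^n\tau_3$ after a choice of the sign of $f$. By analytic continuation this holds for all $x\in\Omega$.

By \eqref{e:lin}, $N$ commutes with $M$. Hence \eqref{e:sym} gives
\[
V(x+2K)=V(x),\qquad V(-x)=-\tau_1^{-1}V(x)\tau_1,\qquad V(x+2\i K')=\tau_3^{-1}V(x)\tau_3 .
\]
The last relation holds in $\Pi$, hence by the first two in all its translates by multiples of $K$. It continues $V$ across the cuts as a single-valued function. The singularities are Fuchsian, so $V$ is meromorphic in $x$. Moreover $v_2$ is odd about $p_1$, and $v_2^2$ has periods $2K$ and $2\i K'$.

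\emph{Step 2: the pole at $p_1$ has order $2A$ for every $z$.} The equation $V_x=[z\tau_3+q\tau_2,V]$ reads
\begin{equation}\label{e:lax}
v_1'=2(qv_3-zv_2),\qquad v_2'=2zv_1,\qquad v_3'=-2qv_1 .
\end{equation}
For fixed $z$, the leading term $C(x-p_1)^k$ of $V$ satisfies $kC=-\i A[\tau_2,C]$. So $k\in\{0,\pm2A\}$, and $k$ determines $C$ up to a scalar. Likewise the pole at $p_2$ has order at most $2B$.

If $k=0$, then $C$ is a multiple of $\tau_2$, which is impossible because $v_2$ is odd. If $k=2A$, the odd function $v_2$ vanishes at $p_1$ to order greater than $2B$. Counting zeros and poles of $v_2^2$ gives $v_2\equiv0$. For $z\ne0$, \eqref{e:lax} then gives $V\equiv0$. For $z=0$, $V(0)$ is then a nonzero multiple of $\tau_3$, so $v_3$ is a nonzero multiple of $\cos2\theta$, which has a pole at $p_1$. Both are contradictions, so $k=-2A$.

\emph{Step 3: the degree.} Write $v_a=\sum_jv_{a,j}z^{n-j}$. By \eqref{e:lax},
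\[
v_{1,j+1}=\tfrac12v_{2,j}',\qquad v_{2,j+1}=qv_{3,j}-\tfrac12v_{1,j}',\qquad v_{3,j+1}'=-2qv_{1,j+1}.
\]
So $v_{2,1}=q$, and by induction $v_{a,j}$ has poles of order at most $j$. Step 2 gives $n\ge2A$.

Next expand $V=\sum_{k\ge-2A}C_k(z)(x-p_1)^k$. By Step 2, $C_{-2A}$ is a fixed matrix times a polynomial without zeros, so it is constant. The Frobenius recursion is
\[
kC_k+\i A[\tau_2,C_k]=z[\tau_3,C_{k-1}]+(\text{terms linear in earlier }C_i,\text{ with coefficients free of }z).
\]
The operator on the left is invertible for $-2A<k<0$. Hence $\deg C_{-1}\le2A-1$. Since $v_{2,1}=q$ has a nonzero residue, $\deg C_{-1}\ge n-1$. Thus $n=2A$.

So $1-\Delta^2$ changes sign exactly $2A$ times on the positive imaginary axis, and it is negative near $\i\infty$. Since $\Sigma$ has no isolated points, that half-axis carries exactly $A$ segments of $\Sigma$, none of which reaches $0$. \qed

\section{Lax spectrum of the dn potential between integer amplitudes}\label{s:dn}

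We prove Theorem~\ref{t:dn}. Here $B=t=0$, so Lemmas~\ref{l:comb} and \ref{l:interval} apply for every $A\ge0$, and $d_j=|D(c_j)|$. Also $D(0)=\cos\pi A$ and $\gamma(0)=\sin\pi A$.

\emph{Step 1: the negative zeros.} We claim that $\lambda_n=0$ at $A=n-\frac12$, and that $\lambda_n<0<\lambda_{n+1}$ for $|A-n|<\frac12$. The $\lambda_j$ are continuous in $A$ and positive at $A=0$, and one of them vanishes exactly when $A\in\N-\frac12$. Suppose inductively that exactly $n-1$ are negative just below $A=n-\frac12$. The one that vanishes there is $\lambda_{n-1}$ or $\lambda_n$. Since $\gamma(0)=(-1)^{n-1}$, \eqref{e:signs} selects $\lambda_n$. Just above $n-\frac12$ the number of negative zeros is $n-1$ or $n$, and the sign $(-1)^n$ of $D(0)$ selects $n$.

\emph{Step 2: the indices $j\ne n$.} Let $n-1<A<n$. By \eqref{e:lin}, $M(z)\ne\pm\1$ for all $z$. Hence $|D|<1$ on $[0,\infty)$, and $|D|>1$ at the negative zeros of $\gamma$.

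If $j>n$, then $c_j>\lambda_j>0$, so $d_j<1$. If $j<n$, then $\lambda_j<0$, and $\gamma$ changes sign between $\lambda_j$ and $\min(\lambda_{j+1},0)$. This follows from \eqref{e:signs}, together with $(-1)^{n-1}\gamma(0)>0$ when $j=n-1$. So $d_j>1$.

Each $j$ with $d_j>1$ produces exactly one bounded gap on the negative $\lambda$-axis. Therefore $\Sigma\cap\i\R$ has $2n-1$ components if $d_n\le1$, and $2n+1$ if $d_n>1$. It remains to follow $c_n$ and $d_n$.

\emph{Step 3: the sign of $c_n$.} For $A\le n-\frac12$ we have $c_n>\lambda_n\ge0$. For $n-\frac12\le A\le n$ we have $0\in[\lambda_n,\lambda_{n+1})$, so $c_n$ has the sign of $(-1)^nD'(0)$. At $A=n$, \eqref{e:zero} gives $1-\Delta^2=4J_2^2z^2+O(z^4)$. Thus $(-1)^nD'(0)=-2J_2^2$, and $c_n<0$.

The second-order term of the expansion \eqref{e:exp} gives
\[
D'(0)=-\frac12\int_0^{2K}\!\!\int_0^{2K}\cos\big(A(\pi-2|\am x-\am y|)\big)\,\d x\,\d y .
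\]
Insert the Fourier series
\[
\cos\big(A(\pi-2|\xi|)\big)=\frac{A\sin\pi A}\pi\sum_{k\in\Z}\frac{\e^{2\i k\xi}}{A^2-k^2},\qquad|\xi|\le\pi .
\]
For $n-1<A<n$ the result is
\[
(-1)^nD'(0)=\frac{A|\sin\pi A|}{2\pi}\sum_{k\in\Z}\frac{|\rho_k|^2}{A^2-k^2}.
\]
The sum is strictly decreasing in $A$. So $c_n$ changes sign exactly once, at the root $\alpha_n\in(n-\frac12,n)$ of \eqref{e:alpha}.

\emph{Step 4: the size of $d_n$.} For $n-1<A\le\alpha_n$ we have $c_n\ge0$, so $d_n<1$. At $A=n$ we have $d_n>|D(0)|=1$. It suffices to show that $\partial_Ad_n>0$ at every $A\in(\alpha_n,n)$ where $d_n=1$, since there is then exactly one such value $\beta_n$.

Let $\gamma(\lambda;x)$ be the $\tau_2$-coefficient of $\Phi(x)M\Phi(x)^{-1}$, the monodromy matrix of the translated potential. Variation of constants and $D'(c_n)=0$ give
\[
\partial_Ad_n=(-1)^n(\partial_AD)(c_n)=(-1)^{n-1}\int_0^{2K}\gamma(c_n;x)\dn x\,\d x .
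\]
For $\lambda\in[\lambda_n,c_n]$ we have $\lambda<0$, $|D|\le1$ and $M\ne\pm\1$. By \eqref{e:neg}, $\gamma(\lambda;x)$ has no zero on $[\lambda_n,c_n]\times\R$. Its sign there is that of $\gamma(\lambda_n;0)$, namely $(-1)^{n-1}$. Hence $\partial_Ad_n>0$. All the statements now follow from Lemma~\ref{l:comb}. \qed

\section{Periodic single-lobe potentials}\label{s:lobe}

We prove Theorem~\ref{t:lobe}. The case $q\equiv0$ is trivial, so after a translation we may assume $q(0)>0$. For $z>0$ put
\[
\chi(x)=\arctan\frac{q(x)}z,\qquad U(x)=\tau_3\cos\chi+\tau_2\sin\chi,\qquad\omega=\arctan\frac{q_+}z-\arctan\frac{q_-}z<\frac\pi2 .
\]
The variation of $\chi$ over a period is at most $2\omega$. From $\tan\omega=z(q_+-q_-)/(z^2+q_+q_-)$ we get $\cos\omega\ge s_*$.

Regard $\Phi^{-1}U\Phi$ as a unit vector in $su(2)\cong\R^3$. If $q$ is a step function, this vector is constant on each step, and at each jump it moves through an angle equal to the size of the jump of $\chi$. So the angle between $U(0)$ and $M^{-1}U(0)M$ is at most $2\omega$. The same bound follows in general by approximating $q$ in $L^1$ with single-lobe step functions that have the same bounds and the same value at $0$.

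Let $G(\lambda)=zM_3+q(0)M_2$. If $G=0$, then $M-\Delta$ anticommutes with $U(0)$, so $M^{-1}U(0)M=U(0)M^2$. The cosine of the above angle is then $\frac12\tr M^2=2\Delta^2-1$. Thus
\[
\lambda>0\ \text{ and }\ G(\lambda)=0\quad\Longrightarrow\quad|D(\lambda)|\ge\cos\omega>0 .
\]
Lemma~\ref{l:cont} therefore applies to $q_r=rq$ and $t_r=0$. Indeed, (a) has just been shown, (b) holds because $G_r(0)=rq(0)\gamma_r(0)$, and $G_0=z\sin lz$ gives (c). So the zeros of $D$ are real and simple.

By \eqref{e:signs}, the continuous function equal to $G$ for $\lambda\ge0$ and to $q(0)\gamma$ for $\lambda\le0$ vanishes in each $(\lambda_j,\lambda_{j+1})$. At such a zero $|D|\ge s_*$. Hence $d_j\ge s_*$, and \eqref{e:crit} gives the inclusion.

For sharpness, let $q_->0$ and $z_0=\sqrt{q_+q_-}$. Put $k_\pm(z)=(z^2+q_\pm^2)^{1/2}$, and let $q$ take the values $q_\pm$ on two intervals of lengths $l_\pm=\pi/(2k_\pm(z_0))$. Then
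\[
\Delta=\cos(k_+l_+)\cos(k_-l_-)-\cos\omega\,\sin(k_+l_+)\sin(k_-l_-)
\]
has a critical point at $z_0$, with value $-s_*$. By \eqref{e:crit}, the inclusion fails for all $s<-s_*$. Tripling $l_+$ changes the critical value to $s_*$ and handles $s>s_*$. If $q_-=0$, use these examples with a small positive lower value. \qed

\section{Discussion and concluding remarks}

It was noted in \cite{BLOT} that, even for $A\notin\N$, the Frobenius series of the associated Heun equation correspond to certain special Floquet exponents. These are the exponents with $\cos\nu l=\pm\cos\pi A$. Theorem~\ref{t:main} shows that they are the ends of the exact range in which confinement holds for all $m$. Theorem~\ref{t:lobe} gives a complementary range for $A\dn(x;m)$ that is uniform in $A$, namely $|s|\le2(1-m)^{1/4}/(1+\sqrt{1-m})$.

Two questions are left open. For a fixed $m$ the set of confined levels can be larger than $I(A,B)$, and we have not computed it. Also, when $AB<0$ and $|A|,|B|>\frac12$, which includes the large multiples of $\cn$, our results do not describe the shape of the spectrum near the origin.

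\begin{thebibliography}{99}

\bibitem{BELOT} G. Biondini, G. A. El, X.-D. Luo, J. Oregero and A. Tovbis, \emph{Breather gas fission from elliptic potentials in self-focusing media}, arXiv:2407.15758.

\bibitem{BLOT} G. Biondini, X.-D. Luo, J. Oregero and A. Tovbis, \emph{Elliptic finite-band potentials of a non-self-adjoint Dirac operator}, arXiv:2210.07303.

\bibitem{BOT} G. Biondini, J. Oregero and A. Tovbis, \emph{On the spectrum of the periodic focusing Zakharov--Shabat operator}, J. Spectr. Theory 12 (2022), 939--992.

\bibitem{BJ} J. C. Bronski and M. A. Johnson, \emph{Eigenvalue estimates for the scattering problem associated to the sine-Gordon equation}, arXiv:0709.2151.

\bibitem{CFL} Z. Chen, E. Fu and C.-S. Lin, \emph{A necessary and sufficient condition for the Darboux--Treibich--Verdier potential with its spectrum contained in $\R$}, arXiv:2001.11244.

\bibitem{EY} A. Eremenko and P. Yuditskii, \emph{Comb functions}, Contemp. Math. 578 (2012), 99--118.

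\bibitem{GW} F. Gesztesy and R. Weikard, \emph{A characterization of all elliptic algebro-geometric solutions of the AKNS hierarchy}, Acta Math. 181 (1998), 63--108.

\bibitem{Goldman} W. M. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, in Handbook of Teichm\"uller Theory, Vol. II, European Mathematical Society, 2009.

\bibitem{KS} M. Klaus and J. K. Shaw, \emph{Purely imaginary eigenvalues of Zakharov--Shabat systems}, Phys. Rev. E 65 (2002), 036607.

\bibitem{SY} J. Satsuma and N. Yajima, \emph{Initial value problems of one-dimensional self-modulation of nonlinear waves in dispersive media}, Prog. Theor. Phys. Suppl. 55 (1974), 284--306.

\end{thebibliography}

\end{document}
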